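\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\T}{\mathcal T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bp}{\mathbf p}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{A Sharpened Young Inequality on Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

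\begin{abstract}
Let $G$ be a connected Lie group whose quotient by its radical has finite center, such as any connected linear or solvable group, and let $K$ be a maximal compact subgroup. For all exponents in $(1,\infty)$ we determine, up to constant factors, the deficit in Young's inequality for convolution and twisted convolution on $G$. When small, it is comparable to the infimum of
\[
(\text{distance to a triple of Gaussians})^2+|\scal|+|\Omega|^2,
\]
where the Gaussians are built from an invariant metric on $G/K$ of scalar curvature $\scal$ and an invariant connection of curvature $\Omega$. The constants depend only on the exponents and on $\dim G/K$. In particular, Young's inequality on $G$ has maximizers exactly when $G/K$ has a flat invariant metric.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\bp\in(1,\infty)^3$ with $\sum_jp_j^{-1}=2$ and put $\theta_j=1/p_j'$, so that $\sum_j\theta_j=1$. Let $G$ be a connected Lie group with left Haar measure $dx$ and modular function $\Delta=1/\det\Ad$. Young's convolution inequality is a bound for the trilinear form
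\begin{equation}\label{eq:form}
\T(\ff)=\iint f_1(x_1)f_2(x_2)f_3(x_3)\,\Delta(x_1)^{-\theta_1}\Delta(x_3)^{\theta_2}\,dx_1dx_2,\qquad x_3=(x_1x_2)^{-1}.
\end{equation}
If $K$ is a maximal compact subgroup and $n=\dim G/K$, its sharp form is
\begin{equation}\label{eq:young}
|\T(\ff)|\le \bA^n\prod_j\|f_j\|_{p_j},\qquad \bA^2=\prod_j p_j^{1/p_j}/(p_j')^{1/p_j'}.
\end{equation}
This is due to Beckner \cite{Be} and Brascamp and Lieb \cite{BL} for $\R^n$, to Klein and Russo \cite{KR} for Heisenberg groups, and to Nielsen \cite{Ni} for simply connected solvable groups. Satomi \cite{Sa} proved the bound when the semisimple part has finite center, and Wu and Yang \cite{WY} recently found the optimal constant in general.

To include twisted convolution, let $\hat G$ be a central extension of $G$ by the circle $\TT$, and let the $f_j$ be functions on $\hat G$ with $f_j(\zeta x)=\zeta f_j(x)$ for $\zeta\in\TT$. Then $|f_j|$ descends to $G$, the integrand of \eqref{eq:form} descends to $G\times G$, and \eqref{eq:young} still holds. Ordinary convolution of complex-valued functions is the case $\hat G=G\times\TT$. The \emph{deficit} of a triple of nonzero functions is
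\[
\delta(\ff)=1-\frac{|\T(\ff)|}{\bA^n\prod_j\|f_j\|_{p_j}}.
\]
It is unchanged by two operations, in which indices are read modulo $3$.
\begin{itemize}
\item $f_j\mapsto\lambda_jf_j$, where $0\ne\lambda_j\in\mathbb C$. (Scaling)
\item $f_j(x)\mapsto f_j(a_jxa_{j+1}^{-1})$, where $a_j\in\hat G$. (Translation)
\end{itemize}
We call $\ff$ \emph{normalized} if each $\|f_j\|_{p_j}=1$, and write $\mathcal O(\ff)$ for the normalized triples in its orbit. With $z^{[s]}=z|z|^{s-1}$, we compare normalized triples in the Hellinger distance
\[
D(\ff,\bg)=\max_j\big\|f_j^{[p_j/2]}-g_j^{[p_j/2]}\big\|_{2}.
\]
It controls the Lebesgue distances: $\|f_j-g_j\|_{p_j}^{\max(2,p_j)}\le CD(\ff,\bg)^2$.

The stability problem is to describe the triples of small deficit. On $\R^n$, Christ showed that they are close to Gaussians \cite{C1}, and obtained the optimal rate when all $p_j\le2$ \cite{C2}. We will use the following version for all exponents. It is the case of Young's inequality in a theorem of Ammari \cite[Theorem 1.1]{Am} (see also \cite{AF}), combined with the description of the maximizers in \cite{BL}.

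\begin{theorem}\label{thm:euclid}
Let $\ff$ be a normalized triple of nonnegative functions on $\R^n$. There are a positive definite quadratic form $q$ and points $v_j$ with $v_1+v_2+v_3=0$ such that the normalized Gaussians $g_j=b_je^{-p_j'q(\cdot-v_j)}$ satisfy $D(\ff,\bg)^2\le C(n,\bp)\delta(\ff)$.
\end{theorem}

Noncommutative groups often have no maximizers. Christ \cite{C3} nevertheless characterized the near-maximizers on Heisenberg groups. O'Neill made this quantitative, first for twisted convolution on $\R^{2d}$ with $\bp\in(1,2)^3$ \cite{O1} and then for Heisenberg groups \cite{O2}. In his theorems the deficit controls both the distance to Gaussians and the size of the symplectic form in coordinates adapted to those Gaussians. We know of no such theorem for general nilpotent groups, for the $ax+b$ group, or for $SL_2(\R)$.

A general group has neither dilations nor preferred coordinates, so one must first decide what a Gaussian is and what replaces the symplectic form. A \emph{geometry on $G$} is a maximal compact subgroup $K$ together with a $G$-invariant Riemannian metric on $M=G/K$. We write $o=eK$, $|y|=d(o,yo)$ for $y\in G$, and $\scal$ for the scalar curvature, which is constant. A \emph{geometry on $\hat G$} consists in addition of a compact subgroup of $\hat G$ which maps isomorphically onto $K$, also denoted $K$, and a $\hat G$-invariant connection on the circle bundle $\hat G/K\to M$. If $\Omega$ is its curvature form, we put
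\[
\kappa=|\scal|+|\Omega|^2.
\]
For almost every $y\in G$ there is a unique minimal geodesic from $o$ to $yo$. Let $h(y)\in\hat G$ be the element over $y$ such that $h(y)K$ is the parallel transport of $eK$ along it. The \emph{Gaussians} of the geometry are the normalized functions
\[
g_j(\zeta h(y))=b_j\,\zeta\,e^{-p_j'|y|^2},\qquad b_j>0.
\]
Finally, let
\begin{equation}\label{eq:dist}
\dist(\ff)^2=\min\Big(1,\ \inf\big[D(\ff',\bg)^2+\kappa\big]\Big),
\end{equation}
where the infimum runs over all $\ff'\in\mathcal O(\ff)$ and all geometries on $\hat G$. If $\hat G$ has no geometry, then $\dist(\ff)=1$.

Call a connected Lie group \emph{admissible} if its quotient by its radical has finite center. All connected linear groups and all connected solvable groups are admissible. The following is our main result.

\begin{theorem}\label{thm:main}
Let $n\ge0$ and let $\bp\in(1,\infty)^3$ satisfy $\sum_jp_j^{-1}=2$. There are $c,C>0$, depending only on $n$ and $\bp$, such that for every admissible $G$ with $\dim G/K=n$, every central extension $\hat G$ of $G$ by $\TT$, and every triple $\ff$ of nonzero functions $f_j\in L^{p_j}$,
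\begin{equation}\label{eq:main}
\big(\bA^n-C\dist(\ff)^2\big)\prod_j\|f_j\|_{p_j}\le|\T(\ff)|\le\big(\bA^n-c\dist(\ff)^2\big)\prod_j\|f_j\|_{p_j}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:flat}
Young's inequality for ordinary convolution on an admissible group $G$ has maximizers if and only if $G/K$ carries a flat $G$-invariant metric.
\end{corollary}

Here are three special cases. For $\R^{2d}$ twisted by $e^{i\sigma(x,y)}$, a metric is a choice of linear coordinates, a connection is a choice of modulation, $\scal=0$ and $\Omega=\pm2\sigma$. This recovers the estimate of \cite{O1} for each fixed $\bp$. For a simply connected nilpotent group, a metric is an inner product on the Lie algebra and $|\scal|=\frac14\sum_{i,j}\|[e_i,e_j]\|^2$ in an orthonormal basis, so the deficit controls the Lie bracket. For a semisimple group, the theorem says that near-maximizers are Gaussians concentrated within $O(\delta^{1/2})$ of a translate of $K$. We do not treat non-admissible groups, such as the universal cover of $SL_2(\R)$.

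The main task is to construct a smooth invariant metric and connection from three measurable functions, losing only a constant factor. We do this by induction on normal subgroups in Sections \ref{sec:lift} and \ref{sec:normal}, and by a fixed point argument for semisimple groups in Section \ref{sec:ss}. Fibering the form over a normal subgroup goes back to \cite{KR}, and over an arbitrary closed subgroup to \cite{Sa}. The use of approximate functional equations for the parameters of the fibers comes from \cite{C1,C3}. The expansion in Section \ref{sec:exp} follows \cite{BE,C2,O1}, although we do not need to diagonalize its quadratic part.

Constants $c,C>0$, implicit constants and the meaning of ``small'' depend only on $n$ and $\bp$, unless other parameters are indicated.

\section{Reduction to Fibers}\label{sec:fibers}

For finite measures put $H(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_2$, and write $\mu\approx_t\nu$ if $H(\mu,\nu)\le Ct$. We use four elementary facts.
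\begin{itemize}
\item[(H1)] Push-forward does not increase $H$, and $H^2$ is jointly convex. For probability measures, $|\mu(E)-\nu(E)|\le H(\mu,\nu)$.
\item[(H2)] Let $\mu,\nu$ have images $\bar\mu,\bar\nu$ under some map, and conditional probabilities $\mu^y,\nu^y$ on its fibers. Then $H(\mu,\nu)$ and $(\int H(\mu^y,\nu^y)^2d\bar\nu)^{1/2}$ differ by at most $H(\bar\mu,\bar\nu)$.
\item[(H3)] If $0\le\phi\le1$, then $\int\phi\,d\mu\le2\int\phi\,d\nu+2H(\mu,\nu)^2$.
\item[(H4)] If probability measures satisfy $\int\prod_j\pi_j^{\theta_j}\ge1-t^2$, then $\pi_1\approx_t\pi_2\approx_t\pi_3\approx_t\prod_j\pi_j^{\theta_j}$.
\end{itemize}
Facts (H2) and (H3) follow from the triangle inequality in $L^2$. Fact (H4) follows from $\sum\theta_js_j-\prod s_j^{\theta_j}\ge c(\max\sqrt{s_j}-\min\sqrt{s_j})^2$.

A normalized triple gives probability measures $\mu_j=|f_j|^{p_j}dx$ on $G$. Any two of the three coordinates parametrize $\Lambda=\{x_1x_2x_3=e\}$. Let $\pi_j$ be the probability measure on $\Lambda$ under which the two coordinates $x_i$ with $i\neq j$ are independent with laws $\mu_i$. On $\Lambda$ we have $dx_2dx_3=\Delta(x_1)^{-1}dx_1dx_2$ and $dx_3dx_1=\Delta(x_3)dx_1dx_2$. Hence
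\begin{equation}\label{eq:hell}
\T(\mu):=\T(|f_1|,|f_2|,|f_3|)=\int_\Lambda\pi_1^{\theta_1}\pi_2^{\theta_2}\pi_3^{\theta_3}.
\end{equation}
This expression is invariant under the translations $\mu_j\mapsto a_j\mu_ja_{j+1}^{-1}$ and under cyclic permutation of the indices. We write $\delta(\mu)$ for its deficit.

Let $N$ be a closed connected normal subgroup, and let bars denote objects on $\bar G=G/N$. Given $y\in\bar\Lambda$, choose $s\in\Lambda$ over $y$ and write $x_1=w_1s_1$, $x_2=s_1^{-1}w_2s_1s_2$, $x_3=s_3w_3$ with $w_j\in N$. Then $x_1x_2x_3=w_1w_2w_3$. Thus the conditional measures $\mu_j^{y_j}$ form a triple $\mu^y$ on $N$, defined up to translations and automorphisms. Disintegrating the $\pi_j$ gives
\begin{equation}\label{eq:fiber}
\T(\mu)=\int_{\bar\Lambda}\T(\mu^y)\,d\bar\pi(y),\qquad\bar\pi=\prod_j\bar\pi_j^{\theta_j},\qquad \bar\pi(\bar\Lambda)=\T(\bar\mu).
\end{equation}
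Conditional measures are always defined from Borel densities. On cosets of zero or infinite mass we give them an arbitrary density.

Now let $G$ act transitively on a connected manifold $Z$. For $z\in Z$ let $\pi_j^z$ be the image of $\pi_j$ under
\begin{equation}\label{eq:proj}
\Lambda\to Z^2,\qquad x\mapsto(z_2,z_3)=(x_1^{-1}z,\,x_3z).
\end{equation}
Let $\nu_z$ and $\nu_z'$ be the laws of $x_1^{-1}z$ under $\mu_1$ and of $x_3z$ under $\mu_3$. Then $\pi_2^z=\nu_z\otimes\nu_z'$.

\begin{lemma}\label{lem:connect}
If $\int\prod_j(\pi_j^z)^{\theta_j}\ge1-\eta^2$ for every $z\in Z$, then $\nu_z\approx_\eta\nu_w$ and $\nu'_z\approx_\eta\nu'_w$ for all $z,w\in Z$. The constants depend only on $\bp$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. Let $P(z_2)$ and $P'(z_3)$ be the laws of $x_2^{-1}z_2$ and $x_2z_3$ under $\mu_2$. Comparing $\pi_3^z$ and $\pi_1^z$ with $\pi_2^z$ by (H4) gives, for every $z$,
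\[
\int H(P(z_2),\nu_z')^2d\nu_z(z_2)+\int H(P'(z_3),\nu_z)^2d\nu'_z(z_3)\le C\eta^2.
\]
Suppose $H(\nu_z,\nu_w)\le\frac12$. Then $\min(\nu_z,\nu_w)$ has mass at least $\frac12$, so some $z_2$ satisfies $\nu_z'\approx_\eta P(z_2)\approx_\eta\nu_w'$. The same argument applied to the second integral now gives $\nu_z\approx_\eta\nu_w$. So $w\mapsto H(\nu_z,\nu_w)$ takes no value in $(C\eta,\frac12]$. It vanishes at $z$ and is continuous, because translation is continuous on $L^2(G)$. As $Z$ is connected, it is at most $C\eta$ everywhere, and both claims follow.
\end{proof}

If $G=Z$ is compact, \eqref{eq:proj} is a bijection and the lemma gives $x\mu_1\approx_\eta\mu_1$ for all $x$. Averaging over $x$ yields a quantitative form, for connected groups, of a theorem of Fournier \cite{Fo}:
\begin{equation}\label{eq:compact}
H(\mu_j,\text{Haar})^2\le C(\bp)\,\delta(\mu)\qquad\text{if $G$ is compact and connected.}
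\end{equation}

Our inductions use the following scheme. If the radical of $G$ is nontrivial, the closure of the last nontrivial term of its derived series is connected, abelian and normal. So $G$ has a nontrivial normal torus or a nontrivial closed normal vector subgroup. We divide alternately by the largest compact connected normal subgroup and by a normal vector subgroup. Admissibility passes to quotients. A compact normal subgroup lies in every $K$, so dividing by it does not change the geometries. Dividing by a vector subgroup $N$ maps $K$ isomorphically onto a maximal compact subgroup and lowers $n$ by $\dim N$. After at most $2n+1$ steps we reach the trivial group, or a semisimple group with finite center and no compact factors.

\section{Curvature and Gaussians}\label{sec:geom}

Fix a geometry on an admissible group $G$. We normalize Haar measure so that it projects to Riemannian volume, and put $B_r=\{x\in G:|x|\le r\}$ and $\gamma_j=|g_j|^{p_j}dx$. The function $\log\Delta$ descends to $M$ and has invariant differential.

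If $N$ is a normal vector subgroup, then $M\to\bar M$ is a principal $N$-bundle. An invariant metric on $M$ amounts to three pieces of data: an invariant metric on $\bar M$, a $G$-invariant connection, and positive definite quadratic forms $Q_m$ on $N$, for $m\in\bar M$, such that
\[
Q_{ym}=y\cdot Q_m,\qquad\text{where } y\cdot q=q\circ\Ad_y^{-1}.
\]
We denote the curvature of this connection by $\Omega_N$ and measure it using $Q$. Parallel transport along minimal geodesics defines a section $h:\bar G\to G$, as in the introduction.

\begin{proposition}\label{prop:chart}
We have $\scal+|d\log\Delta|^2\le0$. If $N$ is a normal vector subgroup, then
\begin{equation}\label{eq:KK}
|\scal|\asymp|\overline{\scal}|+|\Omega_N|^2+|Q^{-1}dQ|^2.
\end{equation}
If $|\scal|\le\eps^2$, there is a diffeomorphism $F:\R^n\to M$ with $F(0)=o$ such that, for $|v|\le c/\eps$, the pulled back metric at $v$ is within a factor $1+C\eps|v|$ of the Euclidean metric.
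\end{proposition}

\begin{proof}
We use the induction scheme. In the semisimple case $\Delta=1$ and $M$ is a symmetric space of nonpositive curvature. Its sectional curvatures therefore lie in $[-\eps^2,0]$, and by Rauch's theorem $F=\exp_o$ gives the better factor $1+C\eps^2|v|^2$.

For a vector subgroup, put $\psi=\frac12\log\det Q$. The curvature formula for Riemannian submersions with abelian fibers (\cite[\S4.2]{Lo}, \cite[Chapter 9]{Bes}) reads
\[
\scal=\overline{\scal}-\tfrac14|\Omega_N|^2-\tfrac14|Q^{-1}dQ|^2-|d\psi|^2-2\operatorname{div}\nabla\psi .
\]
Equivariance of $Q$ gives $d\psi=d\log\Delta-d\log\bar\Delta$. An invariant vector field $V$ on $\bar M$ generates right translations, so $\operatorname{div}V=d\log\bar\Delta(V)$. Taking $V=\nabla\psi$, we obtain
\[
\scal+|d\log\Delta|^2=\overline{\scal}+|d\log\bar\Delta|^2-\tfrac14|\Omega_N|^2-\tfrac14|Q^{-1}dQ|^2 .
\]
This proves the first claim by induction. Since $|d\psi|\le C|Q^{-1}dQ|$, it also proves \eqref{eq:KK}.

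Let $s(\bar v)$ be the endpoint of the horizontal lift, starting at $o$, of $t\mapsto\bar F(t\bar v)$, $0\le t\le1$. Put $F(\bar v,w)=w\,s(\bar v)$, where $N$ has the Euclidean structure $Q_{\bar o}$. The pulled back metric is that of the base plus $Q_{\bar F(\bar v)}(dw+\alpha)$, where $\alpha_{\bar v}=\int_0^1t\,(\bar F^*\Omega_N)_{t\bar v}(\bar v,\cdot)\,dt$. For $|\bar v|\le c/\eps$, \eqref{eq:KK} gives $Q_{\bar F(\bar v)}=(1+O(\eps|\bar v|))Q_{\bar o}$ and then $|\alpha|\le C\eps|\bar v|$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Suppose $|\scal|\le\eps^2$ with $\eps$ small, and put $E_j(r)=(2-2e^{-p_jp_j'r^2/4})^{1/2}$.
\begin{itemize}
\item[(a)] If $|v|,|w|\le r\le c/\eps$, then $d(Fv,Fw)=(1+O(\eps r))|v-w|$. The set $F(\{|v|\le c/\eps\})$ contains a ball of radius $c'/\eps$ about $o$. Also $|B_r|\le Ce^{Cr}$ and $|\log\Delta(x)|\le\eps|x|$.
\item[(b)] The holonomy of $M\to\bar M$ around a loop at $\bar o$ of length $r\le c/\eps$ is $O(\eps r^2)$. The same holds for $\hat G/K\to M$ if $|\Omega|\le\eps$.
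\item[(c)] Both $H(x\gamma_j,\gamma_j)$ and $H(\gamma_jx,\gamma_j)$ equal $E_j(|x|)+O(\eps)$, uniformly in $x\in G$.
\item[(d)] If a second invariant metric on $M$ is within a factor $1+t\le2$ of the first, its Gaussians satisfy $\gamma_j'\approx_t\gamma_j$.
\item[(e)] For a normal vector subgroup $N$, let $\tilde\gamma_j$ be the law of $w\,h(y)$, where $y$ has law $\bar\gamma_j$ and $w\in N$ is independent with density proportional to $e^{-p_jp_j'Q_{\bar o}(w)}$. Then $\tilde\gamma_j\approx_\eps\gamma_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The distance estimates in (a) follow by comparing lengths of curves. They show that a ball of radius $2$ is covered by $C$ unit balls, and homogeneity then gives the volume bound. The bound on $\Delta$ is part of Proposition \ref{prop:chart}. For (b), integrate the form $\alpha$ of the last proof around the loop.

By (a), the region where the chart is not controlled contributes $O(\eps^2)$ to each Gaussian integral below. So for $|x|\le1$ the image of $x\gamma_j$ in $M$ is within $C\eps$, in $H$, of the image under $F$ of the Euclidean Gaussian centered at $F^{-1}(xo)$. As $x\gamma_j$ is right $K$-invariant, this proves the first formula in (c) for $|x|\le1$. For $|x|\ge1$, (a) gives $\int\sqrt{(x\gamma_j)\gamma_j}=e^{-p_jp_j'|x|^2/4}+O(\eps)$, which suffices. Inversion carries $\gamma_j$ to $\Delta^{-1}\gamma_j\approx_\eps\gamma_j$, and the second formula follows.

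In (d), $|x|$ changes by a factor $1+O(t)$. In (e), both measures are right $K$-invariant, and $h(y)o=F(\bar v,O(\eps|\bar v|^2))$ when $y\bar o=\bar F(\bar v)$ and $|\bar v|\le c/\eps$. By (H2), both images in $M$ are within $C\eps$ of the image of the centered Euclidean Gaussian.
\end{proof}

\section{Terms of the Expansion}\label{sec:exp}

Fix a geometry on $\hat G$ with $\kappa\le\eps^2$, where $\eps$ is small. Nonnegative functions on $G$ are included by taking the trivial extension and the trivial connection. Let $D_R$ be defined like $D$, with norms taken over $B_R$.

\begin{lemma}\label{lem:expand}
There is $R=R(n,\bp)\ge10$ such that the following hold for every normalized triple $\ff$.
\begin{itemize}
\item[(i)] $|\re\T(\ff)-\re\T(\bg)|\le C(D(\ff,\bg)^2+\eps^2)$.
\item[(ii)] If $\T(\ff)\ge0$, $\delta(\ff)\le\eps^2$ and $D_R(\ff,\bg)\le\eps$, then $D(\ff,\bg)\le C\eps$.
\end{itemize}
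\end{lemma}

\begin{proof}
Let $\Pi$ be the complex measure on $\Lambda$ given by the integrand of $\T(\bg)$. We first claim that its $j$th marginal is $(\bA^n+\beta_j)\gamma_j$, where
\begin{equation}\label{eq:marginal}
|\beta_j(x)|\le C_a\,\eps\,e^{a|x|^2}\qquad\text{for every }a>0.
\end{equation}
By symmetry take $j=1$. Put $m=x_1o$, $m'=x_1x_2o$, $r=d(o,m)$ and $r'=d(o,m')$. The density of the marginal with respect to $\gamma_1$ is
\[
b_1^{1-p_1}b_2b_3\int_Me^{-q}\,W\,dm',\qquad q=\frac{d(m,m')^2}{\theta_2}+\frac{r'^2}{\theta_3}-\frac{r^2}{\theta_2+\theta_3},
\]
where $W$ is the modular factor times the conjugate of the holonomy of the geodesic triangle $o,m,m'$. In the Euclidean case this density equals $\bA^n$. The triangle and Cauchy--Schwarz inequalities give $q\ge0$, so
\[
e^{-q}\le e^{-aq}\le e^{a(p_1r^2-r'^2)}\qquad(0<a\le1),
\]
and the same holds in the Euclidean case. Where $r+r'\le c/\eps$, Lemma \ref{lem:gauss}(a,b) shows that $q$, $W$, the volume element and the $b_j$ differ from their Euclidean values by $O(\eps(1+r+r')^3)$. Elsewhere we use $1\le C\eps(r+r')$, $|W|\le e^{\eps(r+r')}$ and the volume bound. Integrating in $m'$ proves \eqref{eq:marginal}.

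Next let $k_{ij}$ be the density of $\Pi$ with respect to $\gamma_i\otimes\gamma_j$. Since $|x_3|\ge\big||x_1|-|x_2|\big|$, we have
\[
|k_{12}|^2d\gamma_1d\gamma_2\le Ce^{C\eps(|x_1|+|x_2|)-P(|x_1|,|x_2|)}dx_1dx_2,
\]
where $P(s,t)=(2-p_1)p_1's^2+(2-p_2)p_2't^2+2p_3'(s-t)^2$. For $G=\R$ the left side is a multiple of $e^{-P(x_1,-x_2)}dx_1dx_2$. In that case $\Pi$ is a nondegenerate Gaussian with marginals proportional to $\gamma_1,\gamma_2$, so $k_{12}$ is a Mehler kernel and is square integrable. Therefore $P$ is positive definite. It follows that in general the norm of $k_{ij}$ in $L^2(\gamma_i\otimes\gamma_j)$ is bounded, and its norm outside $B_R\times B_R$ is $o_R(1)$, uniformly in the group and the geometry.

Write $f_j=(1+w_j)g_j$ and $1+w_j=(1+\phi_j)^{[2/p_j]}$. Then $D:=D(\ff,\bg)=\max_j\|\phi_j\|_2$, where norms now refer to $\gamma_j$. We expand
\[
\T(\ff)=\int(1+w_1)(1+w_2)(1+w_3)\,d\Pi .
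\]
If $p_j<2$, let $w_j'=w_j1_{|\phi_j|\le1}$. Otherwise let $w_j'=w_j$. Put $w_j''=w_j-w_j'$. Then
\[
|w_j'|\le C|\phi_j|,\quad\|w_j''\|_{p_j}\le CD^{2/p_j},\quad\|w_j\|_{p_j}\le CD^{\min(1,2/p_j)},\quad\|w_j\|_{\min(2,p_j)}\le CD.
\]
Because $p_i^{-1}+p_j^{-1}>1$ for $i\ne j$, at most one exponent is $\ge2$. Young's inequality therefore bounds the cubic term, and each quadratic term containing some $w_j''$, by $CD^{2+b}$ for some $b>0$.

For the linear terms, $\int|w_j\beta_j|d\gamma_j\le C\eps D$ by \eqref{eq:marginal} and H\"older's inequality. Since $\int|1+\phi_j|^2d\gamma_j=1$,
\[
\re\int w_j\,d\gamma_j=-\int\Theta_j(\phi_j)\,d\gamma_j,\qquad\Theta_j(\phi)=\theta_j+p_j^{-1}|1+\phi|^2-\re(1+\phi)^{[2/p_j]}.
\]
The function $\Theta_j$ is positive except at $0$, where its Hessian is positive definite, and it grows quadratically. So $\Theta_j(\phi)\asymp|\phi|^2$. Altogether,
\[
\re\T(\ff)=\re\T(\bg)-\bA^n\sum_j\int\Theta_j(\phi_j)d\gamma_j+\sum_{i<j}\re\int w_i'w_j'\,d\Pi+O(\eps D+D^{2+b}).
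\]
The bounds on $k_{ij}$ show that the last sum is at most $CD_R^2+o_R(1)D^2$ in absolute value. This proves (i). Under the hypotheses of (ii), we use $\re\T(\bg)\le\bA^n$ to get
\[
cD^2\le C\eps^2+o_R(1)D^2+C\eps D+CD^{2+b}.
\]
Both triples are normalized and $\gamma_j(B_R)=1-o_R(1)$, so $D\le o_R(1)+C\eps^{1/2}$. Taking $R$ large and then $\eps$ small proves (ii).
\end{proof}

\begin{lemma}\label{lem:model}
We have $\re\T(\bg)\ge\bA^n-C\eps^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gauss}(b), the holonomy of a triangle of perimeter $r$ has real part at least $1-C\eps^2r^4$. So it suffices to treat $\T(\gamma)$, and we use the induction scheme. In the semisimple case the better chart and $W=1$ give \eqref{eq:marginal} with $\eps^2$ in place of $\eps$. For compact $N$ we have $\T(\gamma)=\T(\bar\gamma)$.

For a vector subgroup $N$, apply \eqref{eq:fiber} to $\tilde\gamma$. If $x_j=w_j\sigma_j$, with $w_j\in N$ and $\sigma_j$ over $y_j$, then
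\begin{equation}\label{eq:product}
x_1x_2x_3=w_1\cdot\Ad_{y_1}(w_2)\cdot\Ad_{y_3}^{-1}(w_3)\cdot\sigma_1\sigma_2\sigma_3.
\end{equation}
For $\sigma_j=h(y_j)$, the last factor is the holonomy of a triangle of perimeter $r=\sum|y_j|$. By \eqref{eq:KK}, $\Ad_{y_j}$ distorts $Q_{\bar o}$ by at most $e^{C\eps r}$. So for $r\le c/\eps$ the fiber triple consists of Gaussians whose parameters are within $C\eps(1+r)^2$ of those of a maximizer. The form is smooth in these parameters, so $\T(\tilde\gamma^y)\ge\bA^{\dim N}-C\eps^2(1+r)^4$. This bound is trivial when $\eps(1+r)^2\ge c$. Integration and the inductive hypothesis give $\T(\tilde\gamma)\ge\bA^n-C\eps^2$. Lemmas \ref{lem:gauss}(e) and \ref{lem:expand}(i) transfer this to $\gamma$.
\end{proof}

\section{Lifting Lemma}\label{sec:lift}

In this section $G\to\bar G$ is an extension with kernel $N$, and $\bar G$ is an admissible group with a geometry of small scalar curvature. The balls $B_r$ are those of $\bar G$. We allow two kinds of kernel.
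\begin{itemize}
\item $N$ is a vector group with a Euclidean norm, and $\|\Ad_y\|\le2$ on $N$ for $y\in B_1$.
\item $N$ is a central circle, and $\|\cdot\|$ is the arclength distance to the identity.
\end{itemize}
For $x,x'$ in the same coset of $N$, put $\rho(x,x')=\min(1,\|x'x^{-1}\|)$. Right multiplication preserves $\rho$. For elements over $B_r$, left multiplication and inversion change it by at most a factor $C_r$.

The next lemma turns an approximate functional equation into a connection. Its first step is the self-correction argument of \cite{BLR}, and its second is an averaging argument of the kind used in \cite{GKR}.

\begin{lemma}[Lifting Lemma]\label{lem:lift}
Let $R\ge10$, and let $\eta>0$ be small in terms of $R$. Suppose Borel sections $\sigma_j:\bar G\to G$ satisfy
\[
\iint_{B_{8R}\times B_{8R}}\rho\big(\sigma_1(y_1)\sigma_2(y_2)\sigma_3(y_3),e\big)^2dy_1dy_2\le\eta^2,\qquad y_3=(y_1y_2)^{-1}.
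\]
Then there are a compact subgroup $K\subset G$ mapping isomorphically onto $\bar K$, a $G$-invariant connection on the $N$-bundle $G/K\to\bar M$ whose curvature at $\bar o$ has norm at most $C_R\eta$, and elements $a_j\in N$ such that
\[
\int_{B_R}\rho\big(\sigma_j(y),a_jh(y)a_{j+1}^{-1}\big)^2dy\le C_R\eta^2\qquad(j=1,2,3).
\]
\end{lemma}

\begin{proof}
Constants may depend on $R$. We write $\approx$ when the $\rho$-distance is $O(\eta)$ in the stated norm. On all the balls which occur, $\bar\Delta\asymp1$ and the volume is comparable to $1$.

\emph{Step 1: a uniform approximate homomorphism.} Put $\upsilon(z)=\sigma_3(z^{-1})^{-1}$, so that $\sigma_1(y_1)\sigma_2(y_2)\approx\upsilon(y_1y_2)$ in $L^2$. Fix any $x\in B_{4R}$ and use this relation at $(xy,y^{-1}z)$ and at $(y,y^{-1}z)$. Both substitutions preserve Haar measure. Eliminating $\sigma_2$ gives
\[
\sigma_1(xy)\sigma_1(y)^{-1}\approx\upsilon(xz)\upsilon(z)^{-1}\qquad\text{in }L^2(B_{4R}\times B_1,dy\,dz).
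\]
The two sides depend on different variables. So there is an element $\tau(x)$ over $x$ with
\begin{equation}\label{eq:tau}
\sigma_1(xy)\approx\tau(x)\sigma_1(y)\ \text{ in }L^2(B_{4R},dy),\qquad\upsilon(xz)\approx\tau(x)\upsilon(z)\ \text{ in }L^2(B_1,dz).
\end{equation}
Choosing from a countable dense family of sections makes $\tau$ Borel. Its image is relatively compact. Indeed, $\sigma_1$ takes values in a compact set off a subset of $B_{8R}$ of small measure, and for each $x$ we can evaluate \eqref{eq:tau} at a point $y\in B_1$ where $\rho<1$ and both $y$ and $xy$ avoid that subset.

For $x,x'\in B_{2R}$, \eqref{eq:tau} gives $\tau(xx')\sigma_1(y)\approx\sigma_1(xx'y)\approx\tau(x)\tau(x')\sigma_1(y)$ in $L^2(B_1)$. Hence
\begin{equation}\label{eq:cocycle}
\tau(xx')=\omega(x,x')\tau(x)\tau(x'),\qquad\|\omega(x,x')\|\le C\eta\quad\text{for all }x,x'\in B_{2R}.
\end{equation}
By Fubini's theorem there are $y,z\in B_1$ for which \eqref{eq:tau} holds in $L^2(dx)$. With \eqref{eq:cocycle}, this gives $\sigma_1\approx\tau a_2^{-1}$ and $\upsilon\approx\tau a_3^{-1}$ in $L^2(B_{R+1})$ for some $a_2,a_3\in N$. Put $a_1=e$. The definition of $\upsilon$, the hypothesis and \eqref{eq:cocycle} now give
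\begin{equation}\label{eq:sigma}
\sigma_j\approx a_j\tau a_{j+1}^{-1}\qquad\text{in }L^2(B_R),\quad j=1,2,3.
\end{equation}

\emph{Step 2: smoothing.} By Proposition \ref{prop:chart} there is a smooth $\chi\ge0$ on $\bar M$, supported in the unit ball, with $|\chi|+|d\chi|\le C$, such that the functions $\chi_z(m)=\chi(z^{-1}m)$ satisfy $\int_{\bar G}\chi_z\,dz=1$. Define
\[
\hat\tau(x)=\int\chi_y(\bar o)\,\tau(xy)\tau(y)^{-1}dy,\qquad b(u,m)=\int\chi_z(m)\,\omega(u,z)\,dz.
\]
Each is an average of points of one coset of $N$ which lie within $C\eta$ of each other, so it also makes sense for the circle. The function $b$ is smooth in $m$, and $\|b\|+\|d_mb\|\le C\eta$. Apply \eqref{eq:cocycle} to $(u,xy)$, multiply by $\tau(y)^{-1}$ and average in $y$. This yields the exact identity
\begin{equation}\label{eq:exact}
\hat\tau(ux)=b(u,x\bar o)\,\tau(u)\,\hat\tau(x),\qquad|u|+|x|<2R-1.
\end{equation}

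This identity forces $\hat\tau$ to be smooth. In a smooth local trivialization, for $u$ near $e$, it reads $t(ux)=\beta(u,x)+\Ad_ut(x)$, where $\beta$ is smooth in $x$, uniformly in $u$. Apply $\Ad_u^{-1}$ and integrate in $u$ against a test function of integral one. The left side becomes smooth in $x$, so $t$ is smooth. For the circle the identity is $t(ux)=\beta(u,x)t(x)$ in $\mathbb C$, and we use a test function whose integral against $\beta$ is nonzero at the given point.

Since $\hat\tau(e)=e$, comparing \eqref{eq:exact} at $x=e$ and at $x=k\in\bar K$ gives $\hat\tau(uk)=\hat\tau(u)\hat\tau(k)$. Thus $K=\hat\tau(\bar K)$ is a compact subgroup mapping isomorphically onto $\bar K$, and $s(x\bar o)=\hat\tau(x)K$ is a smooth local section of $G/K\to\bar M$.

\emph{Step 3: the connection.} For $u\in\bar G$, translate $s$ by any lift of $u$. The result is a section near $u\bar o$ which is well defined up to a constant in $N$. It is therefore parallel for a well-defined flat connection $\nabla^u$ near $u\bar o$. The connection $\nabla=\int\chi_u\nabla^u\,du$ is $G$-invariant.

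Over the ball of radius $R$ only $u\in B_{R+1}$ contribute. By \eqref{eq:exact}, $s$ differs from its translate by $b_u(m)=b(u,u^{-1}m)$. In the trivialization $s$, the connection form and curvature of $\nabla$ are thus
\[
\alpha=\int\chi_u\,db_u\,du,\qquad d\alpha=\int d\chi_u\wedge db_u\,du,
\]
and both are $O(\eta)$. Integrating $\alpha$ along geodesics gives $h\approx\hat\tau\approx\tau$ uniformly on $B_R$. Now \eqref{eq:sigma} completes the proof.
\end{proof}

\section{Normal Subgroups}\label{sec:normal}

From now on $\approx$ means $\approx_\eta$. Call an admissible group $G$ \emph{stable} if, whenever $\delta(\mu)\le\eta^2$ with $\eta>0$ small, there are a geometry on $G$ and elements $a_j\in G$ such that
\begin{equation}\label{eq:stable}
|\scal|\le C\eta^2,\qquad\mu_j\approx a_j\gamma_ja_{j+1}^{-1}\quad(j=1,2,3).
\end{equation}
By conjugating the geometry we can make any one of the $a_j$ equal to $e$.

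\begin{proposition}\label{prop:normal}
Let $N$ be a normal subgroup of an admissible group $G$ which is a vector group or is compact and connected. If $\bar G=G/N$ is stable, then $G$ is stable, with constants depending only on $n$, $\bp$ and the constants of $\bar G$.
\end{proposition}

\begin{proof}
By \eqref{eq:fiber} and \eqref{eq:young}, $\delta(\bar\mu)\le\eta^2$ and $\int\delta(\mu^y)d\bar\pi\le\eta^2$. After a translation, $\bar\mu_j\approx\bar\gamma_j$ for a geometry with $|\overline{\scal}|\le C\eta^2$. Take $R$ from Lemma \ref{lem:expand} and put $L=10R$. The density of $\bar\gamma_j$ is bounded below on $B_{2L}\subset\bar G$. Hence so is that of $\bar\mu_j$, outside a set of measure $C\eta^2$. Since $0\le\delta(\mu^y)\le1$,
\begin{equation}\label{eq:local}
\iint_{B_L\times B_L}\delta(\mu^y)\,dy_1dy_2\le C\eta^2 .
\end{equation}
By Lemma \ref{lem:expand}(ii), it suffices to find a geometry on $G$ over the given one, with $|\scal|\le C\eta^2$, such that after a translation $\mu_j\approx\gamma_j$ on the preimage of $B_R$. For compact $N$ this follows from \eqref{eq:compact}, \eqref{eq:local} and (H2).

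Let $N$ be a vector group. For each $y\in\bar G$ choose measurably a Gaussian measure on the coset $y$ whose distance to $\mu_j^y$ is within $\eta$ of the infimum. Write it as the law of $w\,\sigma_j(y)$, where $w$ has density proportional to $e^{-p_jp_j'q_j(y)(w)}$. We compare quadratic forms in the $GL(N)$-invariant metric $\min(1,\sup|\log(q/q')|)$. The Hellinger distance between two Gaussians is comparable to the distance between their forms plus the distance between their means, the latter measured in either form and truncated at $1$. So Theorem \ref{thm:euclid}, \eqref{eq:product} and \eqref{eq:local} give
\begin{equation}\label{eq:compatible}
q_1(y_1)\approx y_1\cdot q_2(y_2)\approx y_3^{-1}\cdot q_3(y_3),\qquad\min\big(1,q_1(y_1)(\sigma_1\sigma_2\sigma_3)\big)^{1/2}\approx0,
\end{equation}
with errors $O(\eta)$ in $L^2(B_L\times B_L)$.

Fixing a suitable $y_3\in B_1$, we find a form $q$ with $q_1(y)\approx q$ in $L^2(B_{L-1})$. Fixing a suitable $y_2$, we find $q'$ with $q_1(y)\approx y\cdot q'$ in $L^2(B_L)$. For each $x\in B_1$ there is then a point $y\in B_1$ with $y\cdot q'\approx q\approx xy\cdot q'$. Thus $x\cdot q\approx q$ uniformly on $B_1$, and hence uniformly on $B_{2L}$. Now \eqref{eq:compatible} gives $q_j\approx q$ in $L^2(B_{L-1})$ for all $j$, and Lemma \ref{lem:lift} applies with $\|\cdot\|^2=q$ and $C\eta$ in place of $\eta$.

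The subgroup $K$ which it provides is maximal compact, since compact subgroups of $G$ inject into $\bar G$. We complete the connection which it provides to a metric by setting
\[
Q_m=\int\chi_z(m)\,z\cdot q\,dz .
\]
This family is equivariant, $Q_{\bar o}\approx q$, and at $\bar o$ we have $dQ=\int d\chi_z\,(z\cdot q-q)\,dz=O(\eta)$. So $|\scal|\le C\eta^2$ by \eqref{eq:KK}. Translating by the elements $a_j\in N$ changes neither $\bar\mu_j$ nor $q_j$, and makes $\sigma_j\approx h$ in $L^2(B_R)$. By (H2) and Lemma \ref{lem:gauss}(e), $\mu_j\approx\tilde\gamma_j\approx\gamma_j$ over $B_R$.
\end{proof}

By the induction scheme, every connected solvable Lie group is now known to be stable.

\section{Semisimple Groups}\label{sec:ss}

Let $G$ be semisimple with finite center and no compact factors. Only finitely many Lie algebras $\mathfrak g$ occur for each $n$, so constants may depend on $\mathfrak g$. Let $S$ be the solvable factor of an Iwasawa decomposition. It acts simply transitively on the symmetric space $M$, and it is stable. The space $Z=G/S$ is compact and connected. Write $z_0=eS$, $G_{zw}=\{x\in G:xw=z\}$ and $S_z=G_{zz}$.

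A geometry on $S$ is a Euclidean norm on its Lie algebra $\fs$. In an orthonormal basis,
\[
\scal=-\tfrac14\sum_{i,j}\|[e_i,e_j]\|^2-\tfrac12\sum_i\operatorname{tr}\big((\ad e_i)^2\big)-|d\log\Delta_S|^2
\]
by \cite[7.39]{Bes}. Each $\ad X$ has real eigenvalues, so $|\scal|\le t^2$ implies
\begin{equation}\label{eq:bracket}
\|[X,Y]\|\le2t\|X\|\|Y\|.
\end{equation}
The diffeomorphism $\exp:\fs\to S$ has differential $(1-e^{-\ad X})/\ad X$, so it has the property required of $F$ in Proposition \ref{prop:chart}. For small $t$, Lemma \ref{lem:gauss}(a,c) gives
\begin{equation}\label{eq:E}
H(e^X\gamma_j,\gamma_j),\ H(\gamma_je^X,\gamma_j)=E_j(\|X\|)+O(t)\qquad\text{for all }X\in\fs.
\end{equation}

This yields a uniqueness property. Suppose two geometries on $S$ have $|\scal|\le Ct^2$, and $\gamma_js\approx_t\gamma_j's'$ for one $j$ and some $s,s'\in S$. Applying \eqref{eq:E} to left translates shows that the norms agree within a factor $1+Ct$. By Lemma \ref{lem:gauss}(c,d), it follows that $\gamma_i\approx_t\gamma_i'$ for all $i$, and $|s's^{-1}|\le Ct$. The same holds with left and right exchanged.

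Let $\lambda_j$ be probability measures with densities on the sets $G_{z_jz_{j+1}}$. If $t_jz_0=z_j$, then $(t_j^{-1}\lambda_jt_{j+1})$ is a triple on $S$. We call $\lambda$ \emph{$t$-good over $(z_1,z_2,z_3)$} if this triple has deficit at most $t^2$. For small $t$, stability then provides a geometry on $S_{z_1}$ with $|\scal|\le Ct^2$ such that, up to $Ct$, $\lambda_1$ is a right translate of $\gamma_1$ and $\lambda_3$ is a left translate of $\gamma_3$. By uniqueness, either $\lambda_1$ or $\lambda_3$ determines its norm within a factor $1+Ct$.

\begin{lemma}\label{lem:rigid}
Let $(\lambda_1,\lambda_2,\lambda_3)$ be $t$-good over $(z,z_2,z_3)$, and let $(\lambda_1',\lambda_2,\lambda_3')$ be $t$-good over $(z',z_2,z_3)$. For $x\in G_{z'z}$, each of the relations $x\lambda_1\approx_t\lambda_1'$ and $\lambda_3x^{-1}\approx_t\lambda_3'$ implies the other. Some $x\in G_{z'z}$ satisfies both.
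\end{lemma}

\begin{proof}
We may assume that $t$ is small and, after translating, that all four points are $z_0$. Use \eqref{eq:stable} with $a_2=e$ to write $\lambda_1\approx_ta\gamma_1$, $\lambda_2\approx_t\gamma_2s$ and $\lambda_3\approx_ts^{-1}\gamma_3a^{-1}$, and do the same for the second triple. Uniqueness, applied to $\lambda_2$, lets us use the same $\gamma$ and $s$ for both, with $a'$ in place of $a$. Write $x=a'ua^{-1}$. By Lemma \ref{lem:gauss}(c), each of the two relations is equivalent to $|u|\le Ct$.
\end{proof}

Now let $\mu$ be a triple on $G$ with $\delta(\mu)\le\eta^2$, where $\eta$ is small. Put $E=E_1+E_3$ and
\[
\ell(x)=H(x\mu_1,\mu_1)+H(\mu_3x^{-1},\mu_3).
\]
The function $E$ is smooth on $[0,\infty)$, with $E(0)=0$ and $E'>0$. The function $\ell$ is continuous, symmetric and subadditive, and it tends to $2\sqrt2$ at infinity.

\begin{lemma}\label{lem:slices}
\textup{(i)} For every $z\in Z$ there is a geometry $\|\cdot\|_z$ on $S_z$ with $|\scal|\le C\eta^2$ whose Gaussians $\gamma^z_j$ have the following property. Up to $C\eta$ in root mean square, the conditional measures of $\mu_1$ on the cosets $S_zx$ are right translates of $\gamma_1^z$, and those of $\mu_3$ on the cosets $xS_z$ are left translates of $\gamma_3^z$. Consequently,
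\begin{equation}\label{eq:ell}
\ell(e^X)=E(\|X\|_z)+O(\eta)\qquad\text{for all }X\in\fs_z.
\end{equation}
\textup{(ii)} For a suitable $C$, the compact set $U=\{\ell\le C\eta\}$ meets every $G_{z'z}$. In particular $G=US=SU$.
\end{lemma}

\begin{proof}
Fix $z$ and disintegrate \eqref{eq:hell} along \eqref{eq:proj}. Let $\mu_1^{zz_2}$ be the law of $x_1$ given $x_1^{-1}z=z_2$, and let $\mu_3^{z_3z}$ be the law of $x_3$ given $x_3z=z_3$. Two conditional laws of $x_2$ on $G_{z_2z_3}$ appear. From $\pi_3$ we get the law $\mu_2'$ given that $x_2^{-1}z_2$ equals $z_3$, and from $\pi_1$ the law $\mu_2''$ given that $x_2z_3$ equals $z_2$. They enter only through $(\mu_2')^{\theta_3p_2}(\mu_2'')^{\theta_1p_2}$, which has mass at most $1$ by H\"older's inequality. Normalize it to a probability measure $\mu_2^{z_2z_3}$, and note that this does not depend on $z$. If $\delta_z(z_2,z_3)$ is the deficit of $(\mu_1^{zz_2},\mu_2^{z_2z_3},\mu_3^{z_3z})$, we obtain
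\[
\bA^n(1-\eta^2)\le\T(\mu)\le\bA^n\int_{Z^2}(1-\delta_z)\prod_j(\pi_j^z)^{\theta_j}.
\]
This holds for every $z$. By Lemma \ref{lem:connect}, $\nu_z\approx\nu$ and $\nu_z'\approx\nu'$ for fixed measures $\nu,\nu'$. By (H2), (H3) and (H4), for every $z$,
\begin{equation}\label{eq:slices}
\iint\delta_z\,d\nu\,d\nu'\le C\eta^2,\qquad\mu_1\approx\int\mu_1^{zz_2}d\nu(z_2),\qquad\mu_3\approx\int\mu_3^{z_3z}d\nu'(z_3).
\end{equation}

Given $z$ and $z'$, choose a point $(z_2^*,z_3^*)$ such that $\delta_z+\delta_{z'}$ is $O(\eta^2)$ at that point, on average along the row $z_3=z_3^*$, and on average along the column $z_2=z_2^*$. Let $\|\cdot\|_z$ be the geometry of the triple over $(z,z_2^*,z_3^*)$. Along the row the third measure is fixed. Uniqueness, with $t^2=C\eta^2+\delta_z$, shows that $\mu_1^{zz_2}$ is within $Ct$ of a right translate of $\gamma_1^z$. (This is trivial where $t$ is not small.) The column treats $\mu_3$ in the same way. By (H3) the mean squares may be taken with respect to $\nu_z$ and $\nu_z'$. Since $S_z$ preserves the cosets, \eqref{eq:E} gives \eqref{eq:ell}.

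For (ii), let $x$ be given by Lemma \ref{lem:rigid} at $(z_2^*,z_3^*)$. Along the row, the relation for the third measures does not change. So the lemma gives $x\mu_1^{zz_2}\approx\mu_1^{z'z_2}$ in $L^2(\nu)$, and $x\mu_1\approx\mu_1$ by \eqref{eq:slices} and convexity. The column gives $\mu_3x^{-1}\approx\mu_3$.
\end{proof}

We next replace the approximate subgroup $U$ by a true compact subgroup. Write $\|\cdot\|=\|\cdot\|_{z_0}$. For $o\in M$ let $K_o$ be its stabilizer, and identify $\fs$ with $T_oM$ through the action.

\begin{lemma}\label{lem:fixed}
There is a point $o\in M$ such that $\ell\le C\eta$ on $K_o$. Moreover, $\|\cdot\|$ agrees on $T_oM$, within a factor $1+C\eta$, with a $G$-invariant metric for which $|\scal|\le C\eta^2$.
\end{lemma}

\begin{proof}
Write $M=\prod_iM_i$ and $\fs=\bigoplus_i\fs_i$ according to the simple factors. Let $d_i$ and $|\cdot|_i$ refer to the Killing metric on $M_i$. Since $S$ is transitive on $M$, estimates for the action of $S$ in these metrics are uniform in the base point.

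\emph{Step 1: a first approximation.} Let $\cB\subset\mathfrak g$ be the closed convex hull of the unit balls of all the norms $\|\cdot\|_z$. If $\ell(x)\le c$, then \eqref{eq:ell} and subadditivity give
\[
\|\Ad_xX\|_{xz}\le\big(1+C(\ell(x)+\eta)\big)\|X\|_z\qquad(X\in\fs_z).
\]
With Lemma \ref{lem:slices}(ii), this shows that $\cB$ is bounded. It has nonempty interior because the conjugates of $\fs$ span $\mathfrak g$. Also $\Ad_x^{\pm1}\cB\subset(1+C(\ell(x)+\eta))\cB$.

The covariance of the uniform measure on $\cB$ is a point of the symmetric space of positive definite forms on $\mathfrak g^*$, and $x$ moves it by at most $C(\ell(x)+\eta)$. That space is nonpositively curved. It contains an equivariant closed totally geodesic copy of $M$, given by the Cartan involutions. The nearest point projection onto this copy is equivariant and $1$-Lipschitz. We obtain $o\in M$ with
\[
d_i(xo,o)\le C(\ell(x)+\eta)\qquad\text{whenever }\ell(x)\le c.
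\]
Put
\[
r_i=\max_{u\in U}d_i(uo,o),\qquad\eps_i=\max_{\|X\|\le1}|X|_i,
\]
where $X$ is regarded as a tangent vector at $o$. Then $r_i\le C\eta$. If $\|X\|\le1$, splitting $e^X$ into boundedly many equal factors gives $d_i(e^Xo,o)\le C$. The map $X\mapsto e^Xo$ is proper, so $\eps_i\le C$.

\emph{Step 2: improving the point.} The scales $\eps_i$ may be much smaller than $\eta$, and we need $r_i\le C\eta\eps_i$. Choose a Borel map $a:Z\to U$ with $a(z)z_0=z$. Let $o'$ be the barycenter in $M_i$ of the points $a(z)o$, where $z$ has the $K_o$-invariant law. Recall that barycenters are equivariant and $1$-Lipschitz for the $L^1$ Wasserstein distance \cite{St}.

Let $u\in U$. Then $ua(z)=a(uz)e^X$ with $e^X\in S\cap U^3$, so $\|X\|\le C\eta$ by \eqref{eq:ell}. Hence $d_i(ua(z)o,a(uz)o)\le C\eta\eps_i$. As $u$ moves $o$ by $O(\eta)$, the law of $uz$ has density $1+O(\eta)$. All the points $a(z)o$ are within $r_i$ of $o$ in $M_i$. Therefore
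\[
d_i(uo',o')\le C\eta(\eps_i+r_i),\qquad d_i(o,o')\le r_i.
\]
As long as $r_i>C'\eta\eps_i$, replacing the $i$th coordinate of $o$ by $o'$ at least halves $r_i$, and leaves the other factors alone. The total displacement is $O(\eta)$, so each $\eps_i$ changes by at most a factor $2$. After finitely many replacements, $r_i\le C\eta\eps_i$ for all $i$.

\emph{Step 3: the metric.} Let $\cB_0\subset T_oM$ be the unit ball of $\|\cdot\|$. It lies in $\cC=\{X:|X|_i\le\eps_i\text{ for all }i\}$. Put $\eps=\max_i\eps_i$. Given $k\in K_o$, choose $s\in S$ with $sk\in U$. Then $d_i(so,o)\le r_i$, so
\begin{equation}\label{eq:logs}
\log s\in C\eta\,\cC.
\end{equation}
For $\|X\|=t\in[\eta,1]$, write $ske^X=e^{X'}u$ with $X'\in\fs$ and $u\in U$. By \eqref{eq:ell}, $\|X'\|\le t+C\eta$. Apply both sides to $o$ and use normal coordinates on $M_i$, in which $k$ acts linearly. This gives $|kX-X'|_i\le C(t^2\eps_i^2+\eta\eps_i)$. Dividing by $t$,
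\begin{equation}\label{eq:balls}
k\cB_0\subset(1+C\eta/t)\cB_0+C(t\eps+\eta/t)\,\cC.
\end{equation}

The group $K_o$ acts on $T_oM$ as a product of groups acting irreducibly and nontrivially on the factors. So the convex hull of $K_o\cB_0$ contains $c\,\cC$. Taking $t$ to be a small constant in \eqref{eq:balls} gives $c\,\cC\subset2\cB_0+\frac c2\cC$, and hence $\frac c4\cC\subset\cB_0\subset\cC$. Each $\fs_i$ is nonabelian, so \eqref{eq:bracket} now forces $\eps\le C\eta$. Then \eqref{eq:balls} with $t=1$ gives $k\cB_0\subset(1+C\eta)\cB_0$.

Averaging $\|\cdot\|^2$ over $K_o$ therefore produces an invariant metric within a factor $1+C\eta$ of it. On $M_i$ its distance is comparable to $d_i/\eps_i$, so $|\scal|\le C\eps^2\le C\eta^2$. Finally, \eqref{eq:logs} gives $\|\log s\|\le C\eta$, so $\ell(k)\le\ell(s)+\ell(sk)\le C\eta$.
\end{proof}

\begin{proposition}\label{prop:ss}
The group $G$ is stable.
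\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:fixed} to the three cyclic permutations of $\mu$. After a translation by elements of $S$, the three points obtained coincide with one point $o$. With $K=K_o$, we then have $k\mu_jk'\approx\mu_j$ for all $k,k'\in K$ and all $j$.

Give $M\cong S$ the invariant metric obtained from the pair $(\mu_1,\mu_3)$. Let $\gamma_j$ and $\gamma_j^S$ be its Gaussians on $G$ and on $S$. If $m_K$ is the Haar probability measure of $K$, then $\gamma_j=\gamma_j^S*m_K$. Also $\mu_1\approx\lambda*m_K$, where $\lambda$ is the image of $\mu_1$ in $M\cong S$. Compare conditional measures on a suitable coset $Sk$, using (H2), Lemma \ref{lem:slices}(i) and Lemma \ref{lem:gauss}(d). This gives $\lambda\approx\gamma_1^Ss$ for some $s\in S$. We claim that $|s|\le C\eta$. Since $o$ is the only fixed point of $K$, it is the barycenter of every $K$-orbit, and so
\begin{equation}\label{eq:orbit}
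d(o,m)\le\max_{k\in K}d(km,m)\qquad(m\in M).
\end{equation}

For each $k\in K$ we have $k\lambda\approx\lambda$ on $M$. Hence $kuso=u'so$ for some $u,u'\in S$ with $|u|,|u'|\le C$. The isometry $u'^{-1}ku$ fixes $so$ and moves $o$ by at most $C$. By convexity it moves every point $m$ of the segment $[o,so]$ by at most $C$. If also $d(o,m)\le c/\eta$, then $m=e^Yo$ with $\|\Ad(e^{-Y})\|\le C$ on $\fs$, by \eqref{eq:bracket}. So $u$ and $u'$ move $m$ by at most $C$, and therefore so does $k$. By \eqref{eq:orbit}, all such $m$ satisfy $d(o,m)\le C$. As $\eta$ is small, $|s|\le C$.

Now $\Ad_s=1+O(\eta)$ on $\fs$, so $\gamma_1^Ss\approx s\gamma_1^S$ by Lemma \ref{lem:gauss}(d). Thus $\mu_1\approx s\gamma_1$, and $ks\gamma_1\approx s\gamma_1$ for $k\in K$. Lemma \ref{lem:gauss}(c) gives $d(kso,so)\le C\eta$, and \eqref{eq:orbit} proves the claim. Hence $\mu_1\approx\gamma_1$.

The same argument, applied to the image of $\mu_3$ under inversion, gives $\mu_3\approx\gamma_3$. Applied to the pair $(\mu_2,\mu_1)$, it gives $\mu_2\approx\gamma_2'$ and $\mu_1\approx\gamma_1'$ for a second invariant metric. Since $\gamma_1\approx\gamma_1'$, uniqueness on $S$ gives $\gamma_2\approx\gamma_2'$. This proves \eqref{eq:stable}.
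\end{proof}

\section{Assembling the Proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We must show that $\delta(\ff)\asymp\dist(\ff)^2$. For any geometry with small $\kappa$ and any $\ff'\in\mathcal O(\ff)$, Lemmas \ref{lem:expand}(i) and \ref{lem:model} give
\[
\delta(\ff)=\delta(\ff')\le C\big(D(\ff',\bg)^2+\kappa\big).
\]
Since $\delta(\ff)\le1$, this proves the first inequality in \eqref{eq:main}.

For the second it suffices to show that $\dist(\ff)\le C\eta$ whenever $\delta(\ff)\le\eta^2$ and $\eta>0$ is small. By Propositions \ref{prop:normal} and \ref{prop:ss} and the induction scheme, $G$ is stable with constants depending only on $n$ and $\bp$. Taking absolute values does not increase the deficit. After scaling and translating, we may therefore assume that $\ff$ is normalized, that $\T(\ff)>0$, and that $\mu_j=|f_j|^{p_j}dx\approx\gamma_j$ for a geometry on $G$ with $|\scal|\le C\eta^2$.

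Choose Borel sections $\sigma_j:G\to\hat G$ with $f_j\circ\sigma_j\ge0$, and put $\zeta=\sigma_1(x_1)\sigma_2(x_2)\sigma_3(x_3)\in\TT$ on $\Lambda$. Then
\[
\int_\Lambda(1-\re\zeta)\prod_j\pi_j^{\theta_j}=\T(\mu)-\T(\ff)\le\eta^2 .
\]
Take $R$ from Lemma \ref{lem:expand}. The argument for \eqref{eq:local} shows that $\iint_{B_{8R}\times B_{8R}}|\zeta-1|^2dx_1dx_2\le C\eta^2$. The Lifting Lemma, applied to $\hat G\to G$, extends our geometry to a geometry on $\hat G$ with $\kappa\le C\eta^2$. After a translation by elements of $\TT$, it also gives $\sigma_j\approx h$ in $L^2(B_R)$. Pointwise,
\[
\big|f_j^{[p_j/2]}-g_j^{[p_j/2]}\big|\le\big||f_j|^{p_j/2}-|g_j|^{p_j/2}\big|+2|g_j|^{p_j/2}\rho(\sigma_j,h).
\]
Hence $D_R(\ff,\bg)\le C\eta$, and Lemma \ref{lem:expand}(ii) gives $D(\ff,\bg)\le C\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flat}]
The Gaussians of a flat metric have deficit zero by Theorem \ref{thm:main}. Conversely, let $\delta(\mu)=0$, and apply \eqref{eq:stable} with $a_1=e$ and $\eta=1/i$. We obtain geometries $M_i$ whose scalar curvatures tend to zero. By Lemma \ref{lem:gauss}(c), $E_1(|x|_i)\to H(x\mu_1,\mu_1)$ uniformly on $G$.

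Thus $|x|_\infty=\lim|x|_i$ exists and is symmetric and subadditive. It is finite near $e$, and hence everywhere. It is continuous and proper, and the convergence is uniform on its sublevel sets. Its zero set is a compact subgroup $K$, and $G/K$ with the distance $|x^{-1}y|_\infty$ is the pointed Gromov--Hausdorff limit of the $M_i$. By Lemma \ref{lem:gauss}(a), this limit is Euclidean space. So $G$ acts continuously, and hence smoothly, as a transitive group of Euclidean motions with stabilizer $K$. Every compact group of motions has a fixed point, so $K$ is maximal compact.
\end{proof}

\end{document}
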